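# Online-Matching Markets with an Unknown Arrival Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best competitive ratio for online matching with a known arrival distribution was recently shown to be $\Gamma^*=1-e^{1-e}\approx0.8206$. When the distribution is unknown, the best guarantee has been $0.698$, inherited from the random-order model. We study how much information is needed to close this gap, for weighted and fairness objectives on the offline side.

For vertex-weighted matching, we obtain a ratio of $0.71$ with no information, $3/4$ with one sample of the arrival sequence, and $\Gamma^*-O(1/k)$ with $k$ samples. The last bound is optimal in the limit, and it holds even on worst-case graphs in the random-order model with a sample. Fairness needs more information. With $n$ offline agents and an optimum bounded away from zero, $O_\varepsilon(\log n)$ samples give the ratio $\Gamma^*-\varepsilon$ for individual fairness, while any constant ratio requires $\ln n-O(1)$ samples. Our algorithms are balancing rules that solve no linear program.

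## 1 Introduction

An online-matching platform holds a set of offline agents, such as drivers or posted tasks. It must assign each online agent, such as a rider or a worker, on arrival. Most strong guarantees assume that the platform knows the arrival distribution exactly.

Under this assumption and with integral arrival rates, Ma, Xu and Xu [14] obtained ratios of $0.725$ and $0.719$ for individual and group fairness among offline agents. Dütting, Feldman and Molina [5] recently achieved the ratio $\Gamma^*=1-e^{1-e}$ for arbitrary known rates, which is optimal [3]. They also proved that $\Gamma^*$ is unattainable when the distribution is unknown. This leaves two questions.

**Total weight under unknown demand.** A request type is a set of compatible offline agents, so there can be exponentially many types. A few days of records cannot identify their rates. Can they still be worth almost as much as the whole distribution? And with no records, can independent arrivals be exploited beyond the fact that their order is random?

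**Fairness under unknown demand.** A driver whom few riders accept must be given those few riders. How much history does the platform need to protect every such driver?

The model is as follows. There is a finite set $I$ of offline agents with unit capacities and a finite set $J$ of online types. We write $i\sim j$ when $i$ and $j$ are compatible. Type $j$ arrives as an independent Poisson process of rate $r_j$ on $[0,1]$. An arrival reveals its neighbors and is at once rejected or matched to an *available* (unmatched) neighbor. The algorithm knows $I$ and the objective, but nothing about the types or their rates. A **sample** is an independent realization of the whole arrival process, given in advance.

Let $Z_i$ indicate that $i$ is matched. Given weights $w_i\ge0$, or a collection $\mathcal G$ of groups of offline agents, we consider three objectives.

- **Vertex-weighted online matching (VOM):** maximize $\sum_i w_i\,\mathbb E[Z_i]$.
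- **Individual fairness maximization (IFM):** maximize $\min_i\mathbb E[Z_i]$.
- **Group fairness maximization (GFM):** maximize $\min_{G\in\mathcal G}\frac1{|G|}\sum_{i\in G}\mathbb E[Z_i]$.

**A related model: random order with a sample (ROS).** An adversary chooses a finite pool of online agents and their neighborhoods. Each pool member is independently *real* with a known probability $q\in(0,1]$. The other members are shown to the algorithm in advance and cannot be matched. Real members arrive at independent uniform times in $[0,1]$. This is the independent-sampling version of a model of Kaplan, Naori and Raz [11]. Poisson arrivals with $k$ samples are the special case of a Poisson pool with $q=1/(k+1)$.

**On the Poisson assumption.** For fixed $k$, our VOM guarantees hold up to $o(1)$ for a known number $T\gg1$ of i.i.d. arrivals. Draw $N\sim\mathrm{Poisson}(T-T^{2/3})$ and present the first $N$ arrivals at sorted uniform times, giving up if $N>T$. Treat each sample likewise. The expected optimum is increasing and concave in the number of arrivals, so the relative loss vanishes.

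## 2 Preliminaries and Main Contributions

### 2.1 A clairvoyant optimal and competitive ratio

Let $\mathsf{OPT}$ be the best objective value of a policy that sees all real arrivals before matching them. Let $\mathsf{ALG}$ be the objective value of the algorithm. Expectations include the samples, the arrivals and the algorithm's coins. The algorithm is $\Gamma$-competitive if $\mathsf{ALG}\ge\Gamma\cdot\mathsf{OPT}$ on every instance.

### 2.2 Benchmark linear program

For weights $w$, capacities $c$ and supplies $r$, define

$$
\mathrm{LP}(w,c)=\max\Big\{\sum_i w_i\sum_{j\sim i}x_{ij}\;:\;\sum_{i\sim j}x_{ij}\le r_j,\quad \sum_{j\sim i}x_{ij}\le c_i,\quad x\ge0\Big\}.
$$

In ROS, each pool member is a separate type with supply $1$. This LP is used only in the analysis.

Let $r(B)$ be the total supply adjacent to $B\subseteq I$. By max-flow min-cut, the largest total flow into $S\subseteq I$ is

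$$
\rho_c(S)=\min_{B\subseteq S}\Big\{r(B)+\sum_{i\in S\setminus B}c_i\Big\}. \tag{1}
$$

**Lemma 1.**

(a) $\mathrm{LP}(w,c)=\int_0^\infty\rho_c(\{i:w_i>z\})\,dz$. The LP value is a submodular function of the set of offline agents kept.

(b) There is an optimal solution in which each $i$ receives total flow $Y_i=\min(c_i,\Lambda_i)$, where $\Lambda_i\in[0,r(\{i\})]$ does not depend on $c_i$.

*Proof.* The feasible vectors of total flows form a polymatroid with rank function $\rho_c$, so the greedy algorithm is optimal. This gives (a).

Number the agents by decreasing weight. Greedy sets $Y_i=\rho_c([i])-\rho_c([i-1])$. In (1) for $S=[i]$, the sets $B\not\ni i$ have minimum $\rho_c([i-1])+c_i$. The sets $B\ni i$ have a minimum that is independent of $c_i$ and lies between $\rho_c([i-1])$ and $\rho_c([i-1])+r(\{i\})$. This gives (b). ∎

Part (b) of the next lemma is the Poisson–exponential duality of [5]. Part (a) is a counterpart for arbitrary pools.

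**Lemma 2.** For VOM:

(a) In ROS, $\mathsf{OPT}=q\,\mathbb E[\mathrm{LP}(w,K)]$, where the $K_i$ are independent geometric variables with $\Pr[K_i>n]=(1-q)^n$.

(b) Under Poisson arrivals, $\mathsf{OPT}=\mathbb E[\mathrm{LP}(w,X)]$, where the $X_i$ are independent $\mathrm{Exp}(1)$ variables.

*Proof.* (a) By Lemma 1(a), it suffices to treat unit weights. Fix any set of online agents and integer capacities $c$, and put $\rho=\rho_c(I)$. Let $\rho^{-v}$ be the value after deleting online agent $v$. Let $\rho^{+i}$ be the value after raising $c_i$ by one.

The minimizers in (1) are closed under union, so there is a largest one, $B$. Deleting $v$ lowers $\rho$ by one exactly when $v$ is adjacent to $B$. Raising $c_i$ raises $\rho$ by one exactly when $i\notin B$. Hence

$$
\rho=\sum_v(\rho-\rho^{-v})+\sum_i c_i(\rho^{+i}-\rho). \tag{2}
$$

Let $F(a,b)=\mathbb E[\rho]$ when each pool member is kept independently with probability $a$ and the capacities are independent geometric variables with parameter $b$. The first sum in (2) has expectation $a\,\partial_aF$. Since $-b\,\partial_b(1-b)^n=n\Pr[c_i=n]$, the second has expectation $-b\,\partial_bF$.

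Thus $F=a\,\partial_aF-b\,\partial_bF$, which says that $F(a,q/a)/a$ is constant on $[q,1]$. Therefore $\mathsf{OPT}=F(q,1)=qF(1,q)$.

(b) Apply (a) to a pool with $N_j\sim\mathrm{Poisson}(r_j/q)$ members of type $j$. By homogeneity, $\mathsf{OPT}$ is the expected LP value with capacities $qK$ and supplies $qN$. As $q\to0$, these converge in $L^1$ to $X$ and $r$ under a suitable coupling. The LP value is Lipschitz in capacities and supplies, so (b) follows. ∎

### 2.3 Overview of our techniques: replaying, balancing and splitting

**Replaying and balancing.** We insert the sample agents among the real ones and choose a neighbor without looking at which kind has arrived. The number of offers that an offline agent absorbs before being matched is then geometric. These are exactly the capacities in Lemma 2(a), so we can analyze a balancing rule directly against $\mathsf{OPT}$.

**Splitting.** With no sample, we split each real arrival probabilistically among its available neighbors. An agent that receives a share but is not chosen gains capacity in the benchmark, as it would from a sample agent. We track a potential built from the LP with these capacities. Two facts give the improvement. Exponential capacities force the benchmark to use many types only fractionally, and splitting is more efficient on fractional shares.

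### 2.4 Main contributions

**Theorem 1.** For every algorithm using $k$ samples, there is an IFM instance with $n$ offline agents and unit arrival rates on which $\mathsf{OPT}\ge1-1/e$ and $\mathsf{ALG}\le e^{k+1}/n$.

**Theorem 2.** For VOM in the ROS model, a balancing algorithm (BAL) has competitive ratio at least

$$
\Gamma(q)=1-\big(1+q(e-1)\big)^{-1/q}\ \ge\ \Gamma^*-0.61\,q .
$$

In particular, $k$ samples of an unknown Poisson process give the ratio $\Gamma^*-0.61/(k+1)$.

**Theorem 3.** For VOM with unknown Poisson arrivals, balancing with splitting (BAL-S) has competitive ratio at least $0.71$ with no sample, and at least $3/4$ with one sample.

**Theorem 4.** Given $\varepsilon\in(0,1)$ and a number $0<\nu\le\mathsf{OPT}$, there is a $(\Gamma^*-\varepsilon)$-competitive algorithm for GFM, and hence for IFM, that uses $O\big(\log(2|\mathcal G|)/(\varepsilon^3\nu)\big)$ samples.

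An algorithm that knows the rates can generate its own samples. By [3], no algorithm therefore exceeds $\Gamma^*$ in ROS, for any $q$. So Theorem 2 is tight as $q\to0$, and the number of samples it needs is independent of the size of the market. BAL takes time linear in the degree of each arrival, whereas the policy of [5] needs the exact rates and is not polynomial-time.

To our knowledge, Theorem 3 gives the first guarantee for unknown i.i.d. arrivals that exceeds what is known for random order. The previous bounds were $0.696$ for unweighted matching [15] and $0.698$ with vertex weights [17]. The single-sample ratio $3/4$ exceeds the known-distribution guarantees that preceded [5], including those for integral rates.

We do not determine the optimal ratio with no samples. It lies in $[0.71,\Gamma^*)$.

**Roadmap.** Section 4 proves Theorem 2, Section 5 proves Theorem 3, and Section 6 proves Theorems 1 and 4.

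## 3 Other Related Works

Feldman et al. [6] first beat $1-1/e$ with a known distribution. Before [5], the best vertex-weighted ratios were $0.716$ for general rates [8] and $0.7299$ for integral rates [2]. Unknown distributions were studied through random order in [13, 15], and Ranking is at most $0.727$-competitive in random order [13]. Edge-weighted matching with a sample is studied in [12].

Our methods draw on several sources.

- BAL is a variant of Balance [10] and Stochastic Balance [16]. The view of random outcomes as hidden capacities also comes from [16].
- Its analysis uses gain sharing [4] with time-dependent prices, as in [9].
- As $q\to0$, its potential becomes the value of the comparison process $x'=1+x$ in [5].
- Our bound on fractional use of types plays the role of the Natural LP constraints of [7].
- The instance for Theorem 1 is the one used against Greedy and Ranking in [14], with its special agent hidden.

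## 4 Vertex-Weighted Matching with a Sample

Throughout, $\tau=1-t$ is the time remaining. Put

$$
z(\tau)=\frac1{1-q+qe^\tau}\in(0,1].
$$

**Algorithm 1: Balancing (BAL).**

*Offline phase.* Give every sample agent an independent uniform time in $[0,1]$. Set $n_i=0$ for all $i$.

*Online phase.* Process real and sample agents in time order. For an agent $v$ at time $t$:

1. If $v$ has no available neighbor, skip it.
2. Otherwise, *offer* $v$ to the available neighbor $i$ maximizing $w_i\,z(\tau)^{n_i}$. Break ties by a fixed order.
3. Increase $n_i$ by one. If $v$ is real, match it to $i$.

With unit weights, BAL chooses the available neighbor that has received the fewest offers.

### 4.1 Proof of Theorem 2

Whether $v$ is real matters only after its offer is made. We may therefore draw the geometric variables $K_i$ of Lemma 2(a) in advance and declare the $K_i$-th offer to $i$ real. Given $K$ and the times of all pool members, the process is deterministic, and $i$ is available while $n_i<K_i$.

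Define

$$
W_n(\tau)=1-z^{\,n+1/q},\qquad a_n(\tau)=e^\tau z^{\,n+1+1/q}.
$$

BAL maximizes $w_ia_{n_i}$, and $a_n$ is nonincreasing in $n$. Using $z'=-qe^\tau z^2$ and $1-(1-q)z=qe^\tau z$, we get

$$
W_n'=(1+qn)\,a_n,\qquad W_n-(1-q)W_{n+1}=q(1-a_n). \tag{3}
$$

Also $W_n(0)=0$ and $W_0(1)=\Gamma(q)$.

Each offer is real with probability $q$, so we may count every offer to $i$ as earning $qw_i$. If the counter was $n$ before the offer, credit $qw_ia_n$ to the online agent and $qw_i(1-a_n)$ to $i$. Write $A_v$ for the credit of $v$ and $w_iO_i$ for the total credit of $i$. Then

$$
\mathsf{ALG}=\mathbb E\Big[\sum_vA_v+\sum_iw_iO_i\Big].
$$

Finally, let

$$
P_i=\int_0^1a_{n_i(t)}(1-t)\,\mathbf 1[n_i(t)<K_i]\,dt .
$$

By (3), $P_i\le\int_0^1a_0(\tau)\,d\tau=\Gamma(q)$.

**Lemma 3.** If $v\sim i$, then $\mathbb E[A_v\mid K]\ge qw_i\,\mathbb E[P_i\mid K]$.

*Proof.* Fix $K$ and all times except that of $v$. Let $n^-$ be the counters in the run without $v$.

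We claim that $n^-\le n$ at all times, wherever $v$ is inserted. Suppose this holds before some offer, and the run without $v$ makes that offer to $h$. If $n^-_h<n_h$, the inequality is preserved. If $n^-_h=n_h$, then in the full run $h$ has the same score, and each competitor is unavailable or has no larger score than in the run without $v$. So the full run also chooses $h$, which proves the claim.

If $v$ arrives at time $t$, it sees the counters $n^-(t)$. Its credit is therefore at least $qw_i\,a_{n_i^-(t)}(1-t)\,\mathbf 1[n^-_i(t)<K_i]$. By the claim, the integral of this expression over $t$ is at least $qw_iP_i$, whatever the time of $v$ in the run defining $P_i$. ∎

**Lemma 4.** $\mathbb E[O_i+qK_iP_i]=\Gamma(q)$.

*Proof.* Fix the times and all $K_h$ with $h\ne i$. Let $n(t)$ count the offers to $i$ when $K_i=\infty$. In the actual run, $i$ receives the same offers until it has received $K_i$ of them. We have

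$$
\Pr[K_i>n]=(1-q)^n,\qquad \mathbb E\big[qK_i\mathbf 1[K_i>n]\big]=(1-q)^n(1+qn).
$$

Consider $U(t)=(1-q)^{n(t)}W_{n(t)}(1-t)$. By (3), its continuous decreases add up to the conditional expectation of $qK_iP_i$. Its decreases at offers add up to that of $O_i$. The total decrease is $U(0)-U(1)=\Gamma(q)$. ∎

*Proof of Theorem 2.* For each $K$, take an integral optimum of $\mathrm{LP}(w,K)$. Say it assigns $M_i\le K_i$ pool members to $i$. Since all $A_v\ge0$, Lemmas 3, 4 and 2(a) give

$$
\begin{aligned}
\mathsf{ALG}&\ge\sum_iw_i\,\mathbb E[O_i+qM_iP_i]\\
&\ge\sum_iw_i\Big(\Gamma(q)-q\,\Gamma(q)\,\mathbb E[K_i-M_i]\Big)\\
&=\Gamma(q)\,q\sum_iw_i\,\mathbb E[M_i]\;=\;\Gamma(q)\,\mathsf{OPT}.
\end{aligned}
$$

Here we used $P_i\le\Gamma(q)$ and $q\,\mathbb E[K_i]=1$. Finally, $\ln(1+x)\ge x-x^2/2$ and convexity in $q$ give

$$
1-\Gamma(q)\le e^{1-e}\,e^{q(e-1)^2/2}\le e^{1-e}+0.61\,q.\qquad\blacksquare
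$$

## 5 Vertex-Weighted Matching with Zero or One Sample

### 5.1 Motivation for splitting

With no sample, the counter of an available agent never moves, and Theorem 2 gives only $1-1/e$. Suppose instead that an arrival is matched to $i$ with probability $p<1$. We can view this as a test of whether a hidden exponential capacity is below $-\ln(1-p)$. If $i$ is not chosen, its capacity is known to be at least that large. The algorithm can record this amount without knowing any rate.

### 5.2 A balancing algorithm with splitting (BAL-S)

Let $k\in\{0,1\}$ and $q=1/(k+1)$. The algorithm uses continuous functions $\alpha,\beta$ on $[0,1]$ with $\alpha(0)=\beta(0)=0$.

- For $k=0$, let $\beta=\tau$ and $\alpha'=1+\tau\theta$, where $\theta=\min\{\frac14+\frac{2\tau}5,\ \frac{6-\tau}{10}\}$.
- For $k=1$, let $\beta=\log_2\frac{1+4^\tau}2$. Let $\alpha'=\beta'$ for $\tau<\frac12$, and $\alpha'=1+0.7\beta$ otherwise.

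Put

$$
d(\tau,y)=e^{-\alpha(\tau)-\beta(\tau)y},\qquad V(p)=\frac{1-(1-qp)^{1+\beta(\tau)}}q .
$$

In both cases, $\beta'=V(1)$ and $\alpha'\ge\beta'\ge1$. For $k=1$ this uses $\beta'=2-2^{-\beta}\le1+\beta\ln2$.

**Algorithm 2: Balancing with splitting (BAL-S).**

*Offline phase.* Set $y_i=0$ for all $i$. Give the sample agents, if any, independent uniform times.

*Online phase.* Process real and sample agents in time order. For an agent of type $j$ at time $t$:

1. Choose shares $p_{ij}\ge0$ on its available neighbors, with $\sum_ip_{ij}\le1$, maximizing $\sum_iw_i\,d(\tau,y_i)\,V(p_{ij})$.
2. If the agent is real, match it to at most one neighbor, choosing $i$ with probability $p_{ij}$.
3. For every neighbor $i$ that is still available, increase $y_i$ by $-\ln(1-qp_{ij})$.

Step 1 is a separable concave problem. It is solved by a one-dimensional search for its multiplier.

### 5.3 Proof of Theorem 3

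We reduce the analysis to a scalar inequality and then verify it. Fix $\tau>0$, and define

$$
\omega(\sigma)=\alpha'(\sigma)\,e^{\alpha(\tau)-\alpha(\sigma)},\qquad
b_0=\int_0^\tau\omega(\sigma)\,d\sigma,\qquad b_1=\int_0^\tau\omega(\sigma)\beta(\sigma)\,d\sigma .
$$

Note that $b_0\ge\tau$ and $b_0\ge b_1/\beta$. For a share $p$, write $u=1-qp$ and $Q(p)=V(p)-pV'(p)\ge0$. For $\delta\in(0,1)$, let

$$
\psi_\delta(u)=\begin{cases}\delta,&u\ge\delta,\\ u\big(1+\ln(\delta/u)\big),&u<\delta,\end{cases}
$$

so that $0\le\psi_\delta\le\delta$. Set

$$
g_\delta(p)=\frac1q\Big[b_0\big(\delta-\psi_\delta(u)\big)+\frac{b_1}{\beta}\,\psi_\delta(u)\,(1-u^\beta)\Big]\ \ge0,
$$

$$
m_\delta(\xi)=\frac1\xi\,\min_{p\in[0,1]}\big\{\xi V'(p)+Q(p)+g_\delta(p)\big\}.
$$

Concavity of $V$ gives

$$
\xi V'(p)+Q(p)\ge V(\xi)\ge\xi\beta'\qquad\text{for all }\xi,p\in[0,1]. \tag{4}
$$

**Lemma 5.** Suppose that for all $\tau\in(0,1]$ and $\delta\in(0,1)$,

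$$
\frac1{1-\delta}\int_\delta^1m_\delta(\xi)\,d\xi\ \ge\ \alpha'(\tau). \tag{5}
$$

Then BAL-S is $(1-e^{-\alpha(1)})$-competitive.

*Proof.* **The potential.** Let

$$
s(\tau,y)=\int_0^\tau\alpha'(\sigma)\,d(\sigma,y)\,d\sigma .
$$

Let $S$ be the set of available agents, and abbreviate $d_i=d(\tau,y_i)$ and $s_i=s(\tau,y_i)$. Give $i\in S$ the capacity $c_i=y_i+X_i$, where the $X_i$ are fresh independent $\mathrm{Exp}(1)$ variables. Give all other agents capacity zero. Writing $ws$ for the weights $w_is_i$, define

$$
\Phi=(\text{weight matched so far})+\sum_{i\in S}w_i\big(1-d_i-(1+y_i)s_i\big)+\mathbb E_X[\mathrm{LP}(ws,c)].
$$

At the end, $d_i=1$ and $s_i=0$, so $\Phi$ is the matched weight. At the start, $s_i=1-d_i=1-e^{-\alpha(1)}$, so Lemma 2(b) gives $\Phi=(1-e^{-\alpha(1)})\,\mathsf{OPT}$.

The potential is bounded, since $\beta(\sigma)\ge\sigma$ implies $s=O(1/(1+y))$. It is absolutely continuous between arrivals. It therefore suffices to show that its expected rate of change is nonnegative in every state, for almost every time.

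Take the optimum $(x_{ij})$ of Lemma 1(b), as a function of $X$. Let $\Delta_i=c_i-Y_i\ge0$ be the unused capacity of $i$. The last two terms of $\Phi$ add up to $\sum_{i\in S}w_i(1-d_i-s_i\,\mathbb E\Delta_i)$.

**Passage of time.** We have $\partial_\tau s_i=\alpha'd_i$. Wherever the derivative exists, we may hold the optimum fixed while differentiating. So between arrivals, $\Phi$ changes at rate

$$
-\sum_{i\in S}w_id_i\big[\alpha'(1-\mathbb E\Delta_i)+\beta'y_i\big]. \tag{6}
$$

**An arrival.** Agents of type $j$, real or sampled, are processed at rate $r_j/q$. Each is independently real with probability $q$. Such an agent removes at most one member of $S$, and it removes $i$ with probability $qp_{ij}$. Here $p_{ij}=0$ for non-neighbors. Put

$$
u_i=1-qp_{ij},\qquad \ell_i=-\ln u_i,\qquad s_i^+=s(\tau,y_i+\ell_i).
$$

If $u_i=0$, then $i$ is certainly removed, and its terms after the arrival are read as zero.

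The matched weight plus $\sum_{i\in S}w_i(1-d_i)$ increases in expectation by

$$
\sum_iw_id_i\big(1-u_i^{1+\beta}\big)=q\sum_iw_id_iV(p_{ij}).
$$

Let $h(S')$ be the expected LP value on $S'\subseteq S$, with weights $w_is_i^+$ and capacities $y_i+\ell_i+X_i$. By Lemma 1(a), every $D\subseteq S$ satisfies

$$
h(S)-h(S\setminus D)\ \ge\ \sum_{i\in D}\big(h(S)-h(S\setminus\{i\})\big).
$$

So removing at most one agent leaves at least as much expected value as removing agents independently with the same marginals.

By memorylessness, independent removal produces capacities distributed as $c_i\mathbf 1[X_i>\ell_i]$. The flow $x_{ij'}\mathbf 1[X_i>\ell_i]$ is feasible for them. Hence the new LP term has expectation at least $\sum_iw_is_i^+\,\mathbb E\big[Y_i\mathbf 1[X_i>\ell_i]\big]$. Also,

$$
u_i(1+y_i+\ell_i)=\mathbb E\big[c_i\mathbf 1[X_i>\ell_i]\big].
$$

The expected jump of $\Phi$ is therefore at least

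$$
q\sum_{i\in S}w_id_i\big(V(p_{ij})+\mathbb E\,\hat g_{ij}\big),\qquad
\hat g_{ij}=\frac{\mathbb E\big[\Delta_i\,(s_i-s_i^+\mathbf 1[X_i>\ell_i])\mid X_{-i}\big]}{q\,d_i}\ \ge0. \tag{7}
$$

**Reduction to one offline agent.** Let $\mu_j\ge0$ be the multiplier in Step 1. Then $\mu_j\ge w_id_iV'(p_{ij})$ for every available neighbor $i$, with equality if $p_{ij}>0$. Moreover $\mu_j\sum_ip_{ij}=\mu_j$. Since $\sum_ix_{ij}\le r_j$,

$$
\begin{aligned}
r_j\sum_iw_id_iV(p_{ij})&=r_j\mu_j+r_j\sum_iw_id_iQ(p_{ij})\\
&\ge\sum_iw_id_i\big[x_{ij}V'(p_{ij})+r_jQ(p_{ij})\big].
\end{aligned}
$$

Fix $i\in S$ and $X_{-i}$. This fixes $\Lambda=\Lambda_i$. Write $y=y_i$ and $\delta=\mathbb E[\Delta_i\mid X_{-i}]$. By (6) and (7), it suffices to prove

$$
\sum_{j\sim i}\Big[\mathbb E[x_{ij}\mid X_{-i}]\,V'(p_{ij})+r_j\big(Q(p_{ij})+\hat g_{ij}\big)\Big]\ \ge\ \alpha'(1-\delta)+\beta'y. \tag{8}
$$

Lay out the types adjacent to $i$ as consecutive intervals of lengths $r_j$, in increasing order of $V'(p_{ij})$. Let $p_v$ and $\hat g_v$ be the values at position $v$. Because $x_{ij}\le r_j$, we have $\sum_jx_{ij}V'(p_{ij})\ge\int_0^{Y_i}V'(p_v)\,dv$. Since $Y_i=\min(y+X_i,\Lambda)$, the left side of (8) is at least

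$$
\int_0^\Lambda\big[\xi_vV'(p_v)+Q(p_v)+\hat g_v\big]\,dv,\qquad \xi_v=\min(1,e^{y-v}). \tag{9}
$$

*Case $\Lambda\le y$.* Here $\delta=1+y-\Lambda\ge1$. By (4), the integral is at least $\beta'\Lambda=\beta'(1-\delta)+\beta'y$. As $\alpha'\ge\beta'$, this gives (8).

*Case $\Lambda>y$.* Here $\Delta_i=(X_i-\Lambda+y)^+$ and $\delta=e^{y-\Lambda}$. Direct integration gives

$$
\mathbb E\big[\Delta_i\mathbf 1[X_i>-\ln u]\mid X_{-i}\big]=\psi_\delta(u).
$$

For a type with share $p$, and $u=1-qp$, it follows that

$$
q\,\hat g=\int_0^\tau\omega(\sigma)\,e^{(\beta-\beta(\sigma))y}\big(\delta-\psi_\delta(u)\,u^{\beta(\sigma)}\big)\,d\sigma .
$$

The exponential factor is at least one, and the last factor is nonnegative. Convexity gives $u^{\beta(\sigma)}\le1-\frac{\beta(\sigma)}\beta(1-u^\beta)$. Hence $\hat g\ge g_\delta(p)$.

By (4), the part of (9) over $[0,y]$ is at least $\beta'y$. On the rest, substitute $\xi=e^{y-v}$. That part is at least $\int_\delta^1m_\delta(\xi)\,d\xi$, which is at least $\alpha'(1-\delta)$ by (5). This proves (8). ∎

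To verify (5), put $R(x)=(1+\beta)x-V(x)$. Take any $\kappa\in[0,1]$ with

$$
\kappa\le\frac{b_1}{q\,\beta(1+\beta)}. \tag{10}
$$

Since $b_0\ge b_1/\beta$, we have

$$
g_\delta(p)\ge\frac{b_1}{q\beta}\,\delta\,(1-u^\beta)\ge\kappa\delta\big(1+\beta-V'(p)\big).
$$

Applying (4) at the point $\xi-\kappa\delta$ gives

$$
m_\delta(\xi)\ \ge\ 1+\beta-\frac{R(\xi-\kappa\delta)}\xi\qquad(\delta\le\xi\le1). \tag{11}
$$

Suppose that $\bar R\ge R$ and that $\sqrt{\bar R}$ is convex. Then $\bar R(x)/\xi$ is jointly convex in $(x,\xi)$. Under the substitution $\xi=(1-\delta)z+\delta$,

$$
(\xi-\kappa\delta,\ \xi)=(1-\delta)\,(z,z)+\delta\,(1-\kappa,1).
$$

Therefore (11) implies

$$
\frac1{1-\delta}\int_\delta^1m_\delta\ \ge\ 1+\beta-(1-\delta)\int_0^1\frac{\bar R(z)}z\,dz-\delta\,\bar R(1-\kappa). \tag{12}
$$

**Lemma 6.** For $k=1$, condition (5) holds and $\alpha(1)>\ln4$.

*Proof.* For $\tau<1/2$, (4) gives $m_\delta\ge\beta'=\alpha'$.

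Let $\tau\ge1/2$, so that $0.58<\beta<1.4$. We have $R(0)=R'(0)=0$ and $R''(x)=\frac12\beta(1+\beta)(1-x/2)^{\beta-1}$.

- If $\beta\ge1$, then $R(x)\le\beta(1+\beta)x^2/4$.
- If $\beta\le1$, then $R(x)/x^2$ is nondecreasing, and $R(1)=\beta-1+2^{-\beta}\le\beta/2$.

In both cases we may take $\bar R(x)=0.6\,\beta x^2$. Since $\omega\ge\beta'$, we have $b_1\ge\beta^2/2$. The right side of (10) is then at least $\beta/(1+\beta)$, so $\kappa=0.3$ is allowed. The right side of (12) becomes

$$
1+\beta-0.6\,\beta\big(0.5(1-\delta)+0.49\,\delta\big)\ \ge\ 1+0.7\beta=\alpha'.
$$

Finally, $\beta$ is convex, so

$$
\alpha(1)\ge\beta(\tfrac12)+\tfrac12+0.35\,\beta(\tfrac34)>0.58+0.5+0.35\cdot0.93>1.4>\ln4.\qquad\blacksquare
$$

**Lemma 7.** For $k=0$, condition (5) holds and $\alpha(1)>\ln(100/29)$.

*Proof.* Here $q=1$ and $\beta=\tau$. Put $h=(6-\tau)/10$. Then $\theta=\frac14+\frac25\tau$ for $\tau\le0.7$, and $\theta=h$ for $\tau\ge0.7$. Integration gives

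$$
\alpha(1)=1.238083\ldots>1.237875>\ln(100/29).
$$

Let $1+\tau\bar m$ denote the left side of (5). We must show $\bar m\ge\theta$.

**Step 1: a bound on $b_1$.** As a function of $\tau$, $b_1$ satisfies $b_1'=\alpha'(b_1+\tau)$ and $b_1(0)=0$. Let $P=\frac12\tau^2+\frac14\tau^3+0.19\tau^4+0.09\tau^5$. For $\tau\le0.7$,

$$
\alpha'(P+\tau)\ge\tau+0.75\tau^2+0.775\tau^3+0.4525\tau^4\ge P',
$$

so $b_1\ge P$. Moreover,

$$
\frac P{\tau^2}-0.45(1+\tau)=0.05(1-2\tau)^2+\tau^2(0.09\tau-0.01)\ge0 .
$$

Indeed, the last term is negative only for $\tau<1/9$, where the first term exceeds $0.03$. Thus $b_1\ge0.45\,\tau^2(1+\tau)$ for $\tau\le0.7$.

For $\tau\ge0.7$, we have $b_1'\ge0.37+\tau\ge0.315(1+2\tau)$, and hence $b_1\ge0.315\,\tau(1+\tau)$. So (10) allows $\kappa=\min(0.45\tau,\ 0.315)$.

**Step 2: a bound for small $\delta$.** The function $R(x)=(1-x)^{1+\tau}-1+(1+\tau)x$ is a power series with nonnegative coefficients, starting at degree two. Cauchy–Schwarz and $n^2\le2n(n-1)$ give $(R')^2\le2RR''$. So $\sqrt R$ is convex, and we may take $\bar R=R$.

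Expanding $1/z$ in powers of $1-z$ gives

$$
\int_0^1\frac{R(z)}z\,dz=\tau-\tau\sum_{n\ge2}\frac1{n(n+\tau)}\ \le\ \tau(1-h).
$$

The inequality uses $\frac1{n+\tau}\ge\frac1{n+1}+\frac{1-\tau}{(n+1)^2}$ and $\sum_{n\ge2}\frac1{n(n+1)^2}=\frac74-\frac{\pi^2}6>0.1$.

Next, the binomial series gives $(1-\kappa^\tau)/\tau\ge(1-\kappa)+\frac12(1-\tau)(1-\kappa)^2$. Hence $R(1-\kappa)\le\tau(1-f)$, where

$$
f=\kappa(2-\kappa)+\tfrac12(1-\tau)\,\kappa\,(1-\kappa)^2 .
$$

By (12),

$$
\bar m\ \ge\ (1-\delta)h+\delta f. \tag{13}
$$

If $\tau\ge0.7$, then $f\ge0.315\cdot1.685>0.53\ge h=\theta$, and we are done. From now on, assume $\tau\le0.7$.

**Step 3: a bound for large $\delta$.** Since $\xi\le1$, $Q+g_\delta\ge0$ and $V'(p)+Q(p)=1+\tau u^{1+\tau}$,

$$
m_\delta(\xi)-1\ \ge\ \min_{u\in[0,1]}\Big\{\tau u\zeta+b_0\big(\delta-\psi_\delta(u)\big)+\frac{b_1}\tau\,\psi_\delta(u)(1-\zeta)\Big\},\qquad \zeta=u^\tau .
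$$

For fixed $u$, the expression is affine in $\zeta\in[0,1]$, so we check both endpoints.

- At $\zeta=0$, it is at least $\delta b_1/\tau$.
- At $\zeta=1$, it is at least $\tau(u+\delta-\psi_\delta(u))\ge\tau\delta(1-1/e)$, because $u\ln(\delta/u)\le\delta/e$.

By Step 1,

$$
\bar m\ \ge\ \delta\lambda,\qquad\text{where }\lambda=\min\{0.45(1+\tau),\ 0.63\}. \tag{14}
$$

**Step 4: combining the bounds.** For $\delta\ge\theta/\lambda$, use (14). The bound (13) is affine in $\delta$ and is at least $\theta$ at $\delta=0$. It remains to check it at $\delta=\theta/\lambda$, which amounts to

$$
E:=(\lambda-\theta)(h-\theta)-\theta(\theta-f)\ \ge\ 0 .
$$

With $\kappa=0.45\tau$, expansion gives $f\ge1.125\tau-0.63\tau^2+0.2\tau^3$. For $\tau\le0.4$, this yields

$$
E\ge(0.0075-0.00125\tau)+\tau^2(0.1075-0.202\tau)+0.08\tau^4>0 .
$$

For $0.4\le\tau\le0.7$, it yields

$$
\begin{aligned}
E&\ge0.0705-0.24875\tau+\tau^2(0.3325-0.202\tau+0.08\tau^2)\\
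&\ge0.0705-0.24875\tau+0.23\tau^2 .
\end{aligned}
$$

The last quadratic has negative discriminant, so it is positive. ∎

Theorem 3 follows from Lemmas 5, 6 and 7.

## 6 Proofs of Theorems 1 and 4

### 6.1 Proof of Theorem 1

Choose $i^*$ uniformly from the $n$ offline agents. There is one *universal* type adjacent to all agents. For each $i\ne i^*$, there is also a *private* type adjacent only to $i$. All rates are $1$. The clairvoyant policy reserves universal arrivals for $i^*$ and matches every agent with probability $1-1/e$.

Reveal to the algorithm all $k$ samples and the whole real sequence. Let $C$ be the set of agents with no private arrival in any of them. Given this information, $i^*$ is uniform on $C$. Furthermore,

$$
|C|\sim1+\mathrm{Bin}\big(n-1,\ e^{-(k+1)}\big).
$$

Only real universal arrivals can match members of $C$. Their number has mean one and is independent of $C$. Hence

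$$
\Pr[i^*\text{ is matched}]\le\mathbb E\big[1/|C|\big]\le e^{k+1}/n .
$$

Some fixed choice of $i^*$ satisfies the same bound. ∎

### 6.2 Proof of Theorem 4

We learn vertex weights by multiplicative updates [1]. Put

$$
k=\lceil2/\varepsilon\rceil,\qquad \eta=\varepsilon/3,\qquad L=\Big\lceil\frac{\ln(2|\mathcal G|)}{\eta^2\nu}\Big\rceil .
$$

Let $\pi_1$ be the uniform distribution on $\mathcal G$. In round $l=1,\dots,L$:

1. Set $w_i^l=\sum_{G\ni i}\pi_l(G)/|G|$.
2. Simulate BAL with weights $w^l$ on $k+1$ fresh samples, treating one as the real sequence. Let $\phi_l(G)\in[0,1]$ be the fraction of $G$ that is matched.
3. Set $\pi_{l+1}(G)\propto\pi_l(G)\big(1-\eta\,\phi_l(G)\big)$.

On the real sequence, choose $l$ uniformly and run BAL with weights $w^l$ and $k$ fresh samples. This uses at most $(L+1)(k+1)$ samples. The expected matched fraction of a group $G$ is $\frac1L\sum_l\mathbb E[\phi_l(G)]$.

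The optimal fair policy earns at least $\mathsf{OPT}$ under each weight vector $w^l$. Theorem 2 therefore gives

$$
\mathbb E\langle\pi_l,\phi_l\rangle\ge(\Gamma^*-\varepsilon/3)\,\mathsf{OPT}.
$$

Comparing the total unnormalized weight with that of a single group $G$ gives

$$
|\mathcal G|\,\exp\Big(-\eta\sum_l\langle\pi_l,\phi_l\rangle\Big)\ \ge\ \prod_l\big(1-\eta\,\phi_l(G)\big)\ \ge\ (1-\eta)^{\sum_l\phi_l(G)} .
$$

Take logarithms and use $\eta\le-\ln(1-\eta)\le\eta/(1-\eta)$. We obtain

$$
\frac1L\sum_l\mathbb E[\phi_l(G)]\ \ge\ (1-\eta)\Big(\Gamma^*-\frac\varepsilon3\Big)\mathsf{OPT}-\frac{\ln|\mathcal G|}{\eta L}\ \ge\ (\Gamma^*-\varepsilon)\,\mathsf{OPT}.\qquad\blacksquare
$$

## 7 Conclusions and Future Work

For total weight, $O(1/\varepsilon)$ samples recover the optimal known-distribution ratio up to $\varepsilon$, and a random sample of an arbitrary pool is enough. For individual fairness with an optimum bounded away from zero, $\Theta(\log n)$ samples are necessary and sufficient at any fixed small $\varepsilon$.

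Two questions remain. The first is the optimal ratio with no samples, which lies between $0.71$ and a constant strictly below $\Gamma^*$. The second is whether splitting helps in random order without a sample, where Lemma 2(b) is unavailable.
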